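\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aff}{\mathrm{Aff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Sigma-invariants and jump loci of pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each degree $m$ the Bieri--Neumann--Strebel--Renz invariants and the rank one cohomology jump loci of all the pure braid groups are determined by those of the group on $4m$ strands. The number $4m$ is optimal, and we classify the exceptional characters which involve $4m$ strands. The proof combines decompositions of configuration spaces into round cells with the Gallai--Edmonds theorem on matchings.
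\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For a finite set $V$, let $C_V\subset \CC^V$ be the space of configurations of distinct points $z_i$ $(i\in V)$ in the plane. It is aspherical, and its fundamental group is the pure braid group $P_V$. For $V=\{1,\ldots,n\}$ we write $C_n$ and $P_n$. Let $\omega_{ij}\colon P_n\to\ZZ$ be the winding number of $z_i-z_j$. Every homomorphism $\xi$ from $P_n$ to an abelian group $A$ has a unique expression
\begin{equation}
\xi=\sum_{i<j}a_{ij}\,\omega_{ij}\qquad (a_{ij}=a_{ji}\in A).
\end{equation}
We call $\xi$ a \emph{character} and the $a_{ij}$ its \emph{weights}.

Two classical sequences of invariants single out exceptional characters. For $A=\RR$ they are the complements of the invariants $\Sigma^1\supset\Sigma^2\supset\cdots$ of Bieri, Neumann, Strebel and Renz \cite{BNS}, \cite{BR}, \cite{Renz}. These decide which subgroups containing the commutator subgroup are of type $F_m$, that is, have a classifying space with finite $m$-skeleton. For $A=\KK^*$, where $\KK$ is a field, they are the jump loci of the cohomology $H^m(P_n;\KK_\xi)$ of rank one local systems.

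In degree one the picture is known. Koban--McCammond--Meier \cite{KMM} proved that the complement of $\Sigma^1(P_n)$ consists of $\binom n3+\binom n4$ circles, pulled back from $P_3$ and $P_4$ by forgetting strands. The corresponding components of the first jump locus had been found by Cohen--Suciu \cite{CS}. The description of these invariants in all degrees is an open problem. Zaremsky \cite{Zar} proved that $\Sigma^m(P_n)$ decreases strictly until $m=n-2$ and is constant afterwards. Nonresonance theorems, such as that of Cohen--Dimca--Orlik \cite{CDO}, give the vanishing of $H^m(P_n;\KK_\xi)$ for $m<n-2$ when many partial products of the weights are different from $1$. When all the weights are equal, Settepanella \cite{Set} obtained a vanishing range which is linear in $n$. However, these results leave open whether, for a fixed $m\geq 2$, new exceptional characters keep appearing as $n$ grows.

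We show that they do not, and we find the exact number of strands at which they stop.

\begin{definition}
The \emph{graph} $\Gamma_\xi$ of $\xi$ has as edges the pairs $\{i,j\}$ whose weight is non-trivial, and as vertices their endpoints. Its vertex set is the \emph{support} $\supp\xi$, and we set $s(\xi)=|\supp\xi|$. A non-trivial character supported on four strands $i,j,k,l$ is a \emph{cross-ratio character} if, in additive notation,
\begin{equation}\label{eq:cr}
a_{ij}=a_{kl},\quad a_{ik}=a_{jl},\quad a_{il}=a_{jk},\quad a_{ij}+a_{ik}+a_{il}=0.
\end{equation}
We say that $\xi$ is \emph{$m$-split} if it is a sum of $m$ cross-ratio characters with disjoint supports.
\end{definition}

\begin{theorem}\label{thm:sigma}
Let $m\geq 1$ and let $\chi\colon P_n\to\RR$ be a non-zero character.
\begin{enumerate}
\item If $s(\chi)>4m$, then $[\chi]\in\Sigma^m(P_n)$.
\item If $s(\chi)=4m$, then $[\chi]\notin\Sigma^m(P_n)$ if and only if $\chi$ is $m$-split.
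\item For $n\geq 4m$, the complement of $\Sigma^m(P_n)$ is the union of the pull-backs of the complement of $\Sigma^m(P_{4m})$ by the $\binom{n}{4m}$ maps which forget strands.
\end{enumerate}
\end{theorem}

This gives a local-to-global principle for finiteness properties.

\begin{corollary}\label{cor:helly}
Let $n\geq 4m$ and let $N$ be a subgroup of $P_n$ containing $[P_n,P_n]$. Then $N$ is of type $F_m$ if and only if its image in $P_S$ is of type $F_m$ for every set $S$ of $4m$ strands. The number $4m$ cannot be replaced by $4m-1$.
\end{corollary}

The same bound holds for local systems. It requires no nonresonance condition, and it covers torsion characters and fields of positive characteristic.

\begin{theorem}\label{thm:jump}
Let $\KK$ be a field, $\xi\colon P_n\to\KK^*$ a character and $m\geq 1$.
\begin{enumerate}
\item We have $H^i(P_n;\KK_\xi)=0$ for $i<s(\xi)/4$.
\item If $s(\xi)=4m$, then $H^m(P_n;\KK_\xi)\neq0$ if and only if $\xi$ is $m$-split.
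\end{enumerate}
\end{theorem}

In part (1) of both theorems we in fact prove more: $s/4$ can be replaced by one half of the least number of edges needed to cover the vertices of the graph. The theorems reduce the problem in degree $m$ to the single group $P_{4m}$ and solve it for the characters of full support there. They do not list the exceptional characters of smaller support. In Section \ref{sec:5} we do this in every degree for the real characters whose graph is a star.

Both theorems come from one statement about the homotopy type of $C_n$. We build $C_n$ from cells of dimension at least $s(\xi)/4$ and from pieces $S^1\times D^p$ on whose circle $\xi$ is non-trivial. Such pieces are the homotopy version of Asimov's round handles \cite{Asi}. We obtain them by sorting configurations according to the points lying on a segment, in the manner of Fox--Neuwirth \cite{FoxN}. For a family of disjoint edges this is related to the linear connectivity bounds for matching complexes of arcs in \cite{BFMWZ}. In general the difficulty is that weights may cancel when points are merged, so that the support can collapse in a single step. We use the Gallai--Edmonds theorem to choose which points move, and in which order, so as to control these cancellations.

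\section{Preliminaries}\label{sec:2}

Let $G$ be a group with a finite classifying space and $\chi\colon G\to\RR$ a non-zero homomorphism. Denote by $[\chi]$ its class modulo positive scalars. Take an $(m-1)$-connected CW complex $Y$ with a free cocompact cellular $G$-action, and a continuous function $h\colon Y\to\RR$ such that $h(gy)=h(y)+\chi(g)$. Set $Y_{\geq t}=h^{-1}([t,\infty))$.

\begin{definition}[\cite{BR}, \cite{Renz}; see also \cite{Zar}]\label{def:sigma}
We have $[\chi]\in\Sigma^m(G)$ if there is a constant $C$ such that, for all $t$ and all $0\leq i<m$, every map $S^i\to Y_{\geq t}$ is null-homotopic in $Y_{\geq t-C}$.
\end{definition}

This does not depend on $Y$ and $h$. We may also take for $Y$ the universal cover of a compact locally contractible space homotopy equivalent to a finite $K(G,1)$, since the lifted equivalences and homotopies change $h$ by bounded amounts.

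\begin{theorem}[Bieri--Renz \cite{BR}, Renz \cite{Renz}]\label{thm:BR}
The set $\Sigma^m(G)$ is open. A subgroup $N\supset[G,G]$ is of type $F_m$ if and only if $[\chi]\in\Sigma^m(G)$ for every non-zero $\chi$ vanishing on $N$. \qed
\end{theorem}

Now let $A$ be an abelian group, written additively. We consider spaces $X$ of the homotopy type of a finite CW complex, equipped with a class $\xi\in H^1(X;A)$. A space mapping to $X$ is always equipped with the pull-back of $\xi$.

\begin{definition}
A \emph{round cell of index} $p\geq0$ is a copy of $S^1\times D^p$, attached along $S^1\times\partial D^p$, such that $\xi$ is non-zero on $S^1\times\{0\}$. The \emph{depth} $\dep(X)\in\{0,1,\ldots,\infty\}$ is the supremum of the integers $k$ such that $X$ is homotopy equivalent to a space obtained from the empty set by attaching, in some order, finitely many round cells and ordinary cells of dimension at least $k$.
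\end{definition}

\begin{lemma}\label{lem:glue}
The depth has the following properties.
\begin{enumerate}
\item If $X$ is obtained from $X'$ by attaching $Z\times D^p$ along $Z\times\partial D^p$, then $\dep(X)\geq\min\{\dep(X'),\,p+\dep(Z)\}$.
\item If $X$ is a manifold and $Z$ is a properly embedded submanifold of codimension $p$ with trivial normal bundle, then $\dep(X)\geq\min\{\dep(X\setminus Z),\,p+\dep(Z)\}$.
\item If $X$ is a fiber bundle with fiber $Z$ over a connected manifold of finite homotopy type, then $\dep(X)\geq\dep(Z)$.
\item If $Z$ is connected and $\xi$ is non-zero on the first factor of $S^1\times Z$, then $\dep(S^1\times Z)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the homotopy invariance of adjunction spaces allows us to replace $X'$ and $Z$ by spaces built as in the definition. Then $Z\times D^p$ is attached one piece at a time. A cell of dimension $q$ of $Z$ gives a cell of dimension $p+q$, and a round cell gives a round cell. Part (2) follows by taking a tubular neighborhood of $Z$. For (3), pull the bundle back to a finite complex equivalent to the base, trivialize it over each cell and apply (1). For (4), take the products of $S^1$ with the cells of a finite model of $Z$.
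\end{proof}

\begin{proposition}\label{prop:depth}
Assume that $X$ is connected.
\begin{enumerate}
\item If $A=\KK^*$, then $H^i(X;\KK_\xi)=0$ for $i<\dep(X)$.
\item If $A=\RR$, the space $X$ is aspherical and $1\leq m<\dep(X)$, then $[\xi]\in\Sigma^m(\pi_1X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A non-trivial rank one local system on $S^1$ is acyclic. Hence attaching a round cell does not change the twisted cohomology, and (1) follows. We prove (2) in three steps.

\emph{Step 1.} There is an $m$-connected map $L\to X$, where $L$ is a finite CW complex built from round cells only.

Let $\emptyset=K_0\subset K_1\subset\cdots\subset K_N\simeq X$ be a decomposition whose ordinary cells have dimension greater than $m$. We construct $m$-connected maps $L_i\to K_i$ by induction. If the next piece is an ordinary cell, or a round cell of index greater than $m$, then $K_{i+1}$ is obtained from $K_i$ by adding cells of dimension greater than $m$, and we keep $L_{i+1}=L_i$. If it is a round cell of index $p\leq m$, its attaching map has a source of dimension at most $m$, so it lifts up to homotopy to a cellular map into $L_i$. We attach $S^1\times D^p$ along this lift. The resulting map $L_{i+1}\to K_{i+1}$ is a homotopy push-out of $L_i\to K_i$, and so it is $m$-connected.

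Let $Y\to L$ be the pull-back of the universal cover of $X$. Then $Y$ is $(m-1)$-connected and we may use it in Definition \ref{def:sigma}. Choose $h$ on $Y$. The \emph{rise} of a path in $L$ is the increment of $h$ along any of its lifts.

\emph{Step 2.} There is a homotopy of $L$, starting at the identity, all of whose tracks have rise at least $1$.

By iterating such a homotopy we can make the rise as large as we wish. We argue by induction on the number of round cells. Write $L=L'\cup(S^1\times D^p)$, with characteristic map $\Phi$, and orient $S^1$ so that $\xi$ takes a value $\alpha>0$ on it. By compactness there is $C\geq0$ such that the image under $\Phi$ of a rotation by $T\geq0$ turns, starting at any point, has rise at least $\alpha T-C$.

Take a homotopy of $L'$ with rise at least $C+2$, and extend it to a homotopy $H$ of $L$ starting at the identity. The rise of $H$ is a continuous function on $L$. It is therefore at least $-C'$ everywhere and at least $C+1$ at the points $\Phi(u,x)$ with $|x|\geq1-\delta$, for some $C'$ and $0<\delta<1$. Now perform first the homotopy
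\begin{equation}
\Phi(u,x)\longmapsto\Phi\bigl(e^{2\pi\sqrt{-1}\,tT(1-|x|)}u,\;x\bigr)\qquad(0\leq t\leq1),
\end{equation}
which is the identity on $L'$, and then $H$. The total rise is at least $1$ on $L'$ and where $|x|\geq1-\delta$. Elsewhere it is at least $\alpha T\delta-C-C'$, which exceeds $1$ for large $T$.

\emph{Step 3.} Lift the homotopy of Step 2 to $Y$. At intermediate times it lowers $h$ by at most some constant $C''$, and the same is then true of all its iterates. A map $S^i\to Y_{\geq t}$ with $i<m$ extends to a disc in $Y$. After sufficiently many iterations this disc lies in $Y_{\geq t}$, while its boundary has stayed in $Y_{\geq t-C''}$. Hence the given map is null-homotopic in $Y_{\geq t-C''}$.
\end{proof}

In the opposite direction we use the following standard obstruction.

\begin{lemma}\label{lem:obstruction}
Let $f\colon C_n\to Z$ be a map having a right homotopy inverse. Assume that $Z$ is homotopy equivalent to a finite complex of dimension at most $m$ with non-zero Euler characteristic. Then $[\chi]\notin\Sigma^m(P_n)$ for every non-zero $\chi\in f^*H^1(Z;\RR)$.
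\end{lemma}

\begin{proof}
Suppose that $[\chi]\in\Sigma^m(P_n)$. By openness we may assume that $\chi$ is the pull-back of an integral class. Complex conjugation on $C_n$ sends $\chi$ to $-\chi$, so $[-\chi]\in\Sigma^m(P_n)$ as well. By Theorem \ref{thm:BR}, the spaces $H^i(\ker\chi;\CC)$ $(i\leq m)$ are finite-dimensional. The Wang sequence then gives $H^i(P_n;\CC_{t^\chi})=0$ for $i\leq m$ and all but finitely many $t\in\CC^*$. But every rank one local system on $Z$ has non-zero cohomology in some degree $i\leq m$, and $f^*$ is injective on it. This is a contradiction.
\end{proof}

\begin{example}\label{ex:split}
Set $z_{ij}=z_i-z_j$. The cross-ratio $x=z_{13}z_{24}/(z_{14}z_{23})$ satisfies $x-1=z_{12}z_{34}/(z_{14}z_{23})$. So the cross-ratio characters of $P_4$ are the pull-backs of the non-zero classes on $U=\CC\setminus\{0,1\}$. An $m$-split character is thus pulled back by a map $f\colon C_n\to U^m$ given by $m$ disjoint quadruples.

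This map has a right homotopy inverse. Indeed, retract $U$ to a figure eight, and fix $z_1,z_2,z_3$ so that the value of $x$ at $z_4=\infty$ is not on it. Solving for $z_4$ gives a section over the figure eight. Then translate $m$ copies far apart and put the remaining points farther away.

By Lemma \ref{lem:obstruction}, real $m$-split characters are not in $\Sigma^m(P_n)$. A non-trivial rank one local system on $U$ has $H^1\neq0$. So by the K\"unneth formula $H^m(P_n;\KK_\xi)\neq0$ for every $m$-split $\xi\colon P_n\to\KK^*$.
\end{example}

Finally, recall that a graph is \emph{factor-critical} if the removal of any one vertex leaves a graph with a perfect matching. We need the Gallai--Edmonds theorem in the following form.

\begin{theorem}[{\cite[Theorem 2.2.3]{Die}}]\label{thm:GE}
Every finite graph $\Gamma$ has a set $S$ of vertices such that all the components of $\Gamma-S$ are factor-critical, and the vertices of $S$ can be joined by edges to pairwise distinct components of $\Gamma-S$. \qed
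\end{theorem}

\section{Configurations in punctured planes}\label{sec:3}

Let $F\subset\CC$ be a non-empty finite set of \emph{punctures} and $J$ a finite set of \emph{moving points}. Denote by $C_J(\CC\setminus F)$ the space of configurations of distinct points $z_j\in\CC\setminus F$ $(j\in J)$. Suppose that a weight $a_{xy}\in A$ is given for each pair $\{x,y\}\subset J\sqcup F$ not contained in $F$. We call $X=C_J(\CC\setminus F)$, equipped with the class $\sum a_{xy}\omega_{xy}$, a \emph{weighted configuration space}. If $|F|=1$, it is homotopy equivalent to $C_{J\sqcup F}$ with the same weights. By Fadell--Neuwirth \cite{FN}, the maps which forget points are locally trivial fibrations.

We use two operations on $X$. First, we may \emph{freeze} a point $j\in J$, that is, turn it into a new puncture and keep all the weights. The resulting space $X_j$ is the fiber of $z_j\colon X\to\CC\setminus F$. By Lemma \ref{lem:glue} (3),
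\begin{equation}\label{eq:freeze}
\dep(X)\geq\dep(X_j).
\end{equation}
Secondly, we may \emph{absorb} a subset $B\subset J$ into a puncture $v\in F$. The result is $X_{B,v}=C_{J\setminus B}(\CC\setminus F)$, with the weights at $v$ replaced by
\begin{equation}\label{eq:absorb}
a'_{lv}=a_{lv}+\sum_{b\in B}a_{lb}\qquad(l\in J\setminus B)
\end{equation}
and all the other weights unchanged. We also set
\begin{equation}
\sigma_v(B)=\sum_{b\in B}a_{bv}+\sum_{\{b,b'\}\subset B}a_{bb'}.
\end{equation}

\begin{proposition}\label{prop:rec}
Let $j\in J$ and $v\in F$. Then $\dep(X)$ is at least the minimum of the numbers
\begin{equation}\label{eq:rec}
1+\dep(X_j)\qquad\text{and}\qquad |B|-1+\dep(X_{B,v}),
\end{equation}
where $B$ ranges over the subsets of $J$ with $j\in B$ and $\sigma_v(B)=0$. If $F=\{v\}$, the first number may be omitted.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ so that the closed disc of radius $2\varepsilon$ about $v$ contains no other puncture. Up to homotopy, $\CC\setminus F$ is obtained from the circle $|z-v|=\varepsilon$ by attaching $|F|-1$ cells of dimension one. So, up to homotopy, $X$ is obtained from the manifold
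\begin{equation}
W=\{z\in X\mid |z_j-v|=\varepsilon\}
\end{equation}
by attaching $|F|-1$ copies of $X_j\times D^1$. By Lemma \ref{lem:glue} (1) it remains to estimate $\dep(W)$.

On $W$ write $z_j=v+\varepsilon u$ with $u\in S^1$. For an ordered list $K$ of $p\geq0$ distinct elements of $J\setminus\{j\}$, let $W_K\subset W$ be the locus where the points on the open segment from $v$ to $z_j$ are exactly those of $K$, in the given order. This is a submanifold of codimension $p$. Its normal bundle is trivialized by the functions $\operatorname{Im}((z_l-v)/u)$ $(l\in K)$. No point of $J\setminus\{j\}$ can reach an endpoint of the segment, so lying on the segment is a closed condition in $W$. Hence the union $W^{\leq p}$ of the strata with $|K|\leq p$ is open, and each stratum with $|K|=p$ is closed in $W^{\leq p}$.

Let us determine the homotopy type of $W_K$. Set $B=K\cup\{j\}$, and let $D$ be the closed disc of radius $\varepsilon$ about $v$. Move the points of $J\setminus B$ away from $v$ along rays, changing their distance $r\leq 2\varepsilon$ from $v$ by
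\begin{equation}
r\longmapsto(1-t)r+t(\varepsilon+r/2)\qquad(0\leq t\leq1),
\end{equation}
and fixing those with $r\geq 2\varepsilon$. These maps are injective and do not move any point onto the segment. They deform $W_K$ into the subspace where the points of $J\setminus B$ lie outside $D$, and they preserve that subspace. The latter is the product of the circle of directions $u$, an open simplex recording the positions of $K$ on the segment, and $C_{J\setminus B}(\CC\setminus(F\cup D))$. Thus
\begin{equation}
W_K\simeq S^1\times X_{B,v}.
\end{equation}
A loop of one point around $D$ encircles $v$ and all the points of $B$, which gives the weights \eqref{eq:absorb}. The circle factor rotates $B$ rigidly about $v$, so the class takes the value $\sigma_v(B)$ on it.

By Lemma \ref{lem:glue} (3) and (4) we have $\dep(W_K)\geq\dep(X_{B,v})$, and $\dep(W_K)=\infty$ if $\sigma_v(B)\neq0$. Since $p=|B|-1$, the assertion follows by adding the strata in the order of increasing $p$ and applying Lemma \ref{lem:glue} (2).
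\end{proof}

The next definition describes a situation in which the cancellations in \eqref{eq:absorb} can be controlled.

\begin{definition}\label{def:mark}
A \emph{marking} of $X$ consists of a map $c\colon J\to F$ with $a_{j,c(j)}\neq0$ for all $j$, and a partition $J=J_0\sqcup J_1$, such that:
\begin{enumerate}
\item if $j\in J_0$, then $c(l)\neq c(j)$ for all $l\in J\setminus\{j\}$;
\item if $j,k\in J_1$ are distinct and $a_{jk}\neq0$, then $c(j)=c(k)$, and $a_{l,c(j)}=0$ for all $l\in J_1\setminus\{j,k\}$.
\end{enumerate}
We call $c(j)$ the \emph{center} of $j$.
\end{definition}

These conditions involve only the weights between moving points and the weights at centers. So a marking of $X$ restricts to a marking of $X_j$. It also restricts to a marking of $X_{B,v}$ whenever $v$ is not the center of any point of $J\setminus B$.

\begin{proposition}\label{prop:mark}
If $X$ has a marking, then $\dep(X)\geq|J|/2$.
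\end{proposition}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. We apply Proposition \ref{prop:rec} to a suitable $j$ and to $v=c(j)$. The first number in \eqref{eq:rec} is at least $1+(|J|-1)/2$. Since $\sigma_v(\{j\})\neq0$, every set $B$ occurring in \eqref{eq:rec} has at least two elements. If $X_{B,v}$ inherits the marking, we therefore get
\begin{equation}\label{eq:half}
|B|-1+\dep(X_{B,v})\geq|B|-1+\frac{|J|-|B|}{2}\geq\frac{|J|}{2}.
\end{equation}

If $J_0\neq\emptyset$, choose $j\in J_0$. No other point has center $v$, so \eqref{eq:half} applies to every $B$.

If $J_0=\emptyset$ and all the weights between moving points are zero, choose any $j$. Absorption changes no weight, so \eqref{eq:half} applies again.

In the remaining case $J_0=\emptyset$, and we choose $j,k\in J$ with $a_{jk}\neq0$. By condition (2), for every other $l\in J$ we have $a_{lv}=0$, hence $c(l)\neq v$, and hence also $a_{lj}=0$. If $k\in B$, then \eqref{eq:half} applies. If $k\notin B$, then $|B|\geq3$, because $\sigma_v(\{j,l\})=a_{jv}\neq0$ for $l\neq j,k$. Freezing $k$ in $X_{B,v}$ gives a marked space. So by \eqref{eq:freeze},
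\begin{equation}
|B|-1+\dep(X_{B,v})\geq|B|-1+\frac{|J|-|B|-1}{2}\geq\frac{|J|}{2}.
\end{equation}
This completes the induction.
\end{proof}

\section{Main results}\label{sec:4}

For a character $\xi\colon P_V\to A$, we write $\dep(\xi)$ for the depth of $C_V$ equipped with $\xi$. Let $\rho(\xi)$ be the least number of edges of $\Gamma_\xi$ which cover all of its vertices.

\begin{theorem}\label{thm:bound}
For every character $\xi$ with values in an abelian group,
\begin{equation}
\dep(\xi)\geq\frac{\rho(\xi)}{2}\geq\frac{s(\xi)}{4}.
\end{equation}
\end{theorem}

\begin{proof}
The second inequality is clear, and we may assume $\xi\neq0$. We construct a set $J=J_0\sqcup J_1\subset V$ and a map $c\colon J\to V\setminus J$, treating each connected component $\Gamma$ of $\Gamma_\xi$ separately. Apply Theorem \ref{thm:GE} to $\Gamma$, and let $S$ be the resulting set.

Suppose that $S\neq\emptyset$. In each component $E$ of $\Gamma-S$ choose a vertex $u_E$ with a neighbor $c(u_E)\in S$. This is possible since $\Gamma$ is connected, and by Theorem \ref{thm:GE} we can arrange that every vertex of $S$ is of the form $c(u_E)$. Put the $u_E$ in $J_1$. Take a perfect matching of each $E-u_E$. For each of its edges, put one endpoint in $J_0$ and let the other be its center.

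Suppose that $S=\emptyset$, so that $\Gamma$ is factor-critical. Choose an edge $\{k,v\}$ and a perfect matching of $\Gamma-k$. Let $j$ be the partner of $v$. Put $j$ and $k$ in $J_1$, both with center $v$. For each other edge of the matching, put one endpoint in $J_0$ and let the other be its center.

Condition (1) of Definition \ref{def:mark} is clear. Two adjacent vertices of $J_1$ must be the pair $j,k$ of a component of the second kind. All the other vertices of $J_1$ then lie in other components of $\Gamma_\xi$, which gives (2). Thus the fiber of $C_V\to C_{V\setminus J}$ is marked. The edges $\{j,c(j)\}$ $(j\in J)$ cover $\supp\xi$, so $|J|\geq\rho(\xi)$. We conclude by Proposition \ref{prop:mark} and Lemma \ref{lem:glue} (3).
\end{proof}

For the case of equality we need a variant with two punctures. For a weighted configuration space $X$, let $s(X)$ be the number of elements of $J\sqcup F$ which belong to a pair of non-zero weight.

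\begin{lemma}\label{lem:two}
If $|F|\leq2$, then $\dep(X)\geq s(X)/4$.
\end{lemma}

\begin{proof}
For $|F|=1$ this is Theorem \ref{thm:bound}. Let $|F|=2$. If $0<s(X)\leq4$, choose a moving point belonging to a pair of non-zero weight and freeze all the others. Then \eqref{eq:freeze} and Proposition \ref{prop:mark} give $\dep(X)\geq1$.

Assume $s(X)\geq5$ and set $V=J\sqcup F$. The group $\Aff\simeq S^1$ of complex affine maps acts freely on $C_V$, and $C_V\cong\Aff\times X$. Choose the weight between the two punctures so that the sum of all the weights is zero. The resulting character $\xi$ of $P_V$ vanishes on the orbits, so it is the pull-back of the given class on $X=C_V/\Aff$.

The proof of Theorem \ref{thm:bound} gives a proper subset $J'\subset V$ with $|J'|\geq s(X)/2$ such that the fiber of $C_V\to C_{V\setminus J'}$ is marked. If $|V\setminus J'|=1$, remove one element from $J'$. We still have $|J'|=|V|-2\geq s(X)/2$. So we may assume $|V\setminus J'|\geq2$. Then this marked fiber is also the fiber of the bundle $C_V/\Aff\to C_{V\setminus J'}/\Aff$, and $\dep(X)\geq|J'|/2$.
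\end{proof}

\begin{theorem}\label{thm:equal}
If $s(\xi)=4m$ and $\dep(\xi)\leq m$, then $\xi$ is $m$-split.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By Theorem \ref{thm:bound} we have $\rho(\xi)=2m$, so $\Gamma_\xi$ has a perfect matching.

\emph{Step 1.} Let $M$ be any perfect matching of $\Gamma_\xi$ and $\{i,j\}$ any edge of $M$. Regard $i$ as the only puncture, and apply Proposition \ref{prop:rec} to $j$ and $v=i$. We find a set $B\ni j$ with $\sigma_i(B)=0$, hence with $|B|\geq2$, such that $|B|-1+\dep(X_{B,i})\leq m$. At least $2m-|B|$ edges of $M$ are disjoint from $B$, and their weights are unchanged in $X_{B,i}$. So Lemma \ref{lem:two} gives
\begin{equation}\label{eq:count}
m\geq|B|-1+\frac{s(X_{B,i})}{4}\geq m+\frac{|B|}{2}-1.
\end{equation}
Therefore equality holds throughout. This means that $B=\{j,k\}$, where $k$ lies on a second edge $\{k,l\}$ of $M$, and that the support of $X_{B,i}$ is exactly
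\begin{equation}
R=\supp\xi\setminus Q,\qquad Q=\{i,j,k,l\}.
\end{equation}
The equation $\sigma_i(B)=0$ and the absence of $i$ and $l$ from this support give
\begin{align}
a_{ij}+a_{ik}+a_{jk}&=0,\label{eq:e1}\\
a_{ix}+a_{jx}+a_{kx}&=0\qquad(x\neq i,j,k),\label{eq:e2}\\
a_{lx}&=0\qquad(x\notin Q).\label{eq:e3}
\end{align}
Moreover $\dep(X_{B,i})\leq m-1$. By induction the weights between the vertices of $R$ form an $(m-1)$-split character.

Let us call $l$ a \emph{closed vertex} for the edge $\{i,j\}$ of $M$. Its neighbors are among $i$, $j$ and its own partner in $M$, and by \eqref{eq:e2} the weights at $l$ add up to zero.

\emph{Step 2.} Fix $M$, $Q$ and $R$ as in Step 1. By \eqref{eq:cr}, every vertex of $R$ has at least two neighbors in $R$. Hence a closed vertex for an edge contained in $Q$, with respect to any perfect matching, cannot lie in $R$.

Apply Step 1 to the edge $\{k,l\}$ of $M$. After exchanging the names of $i$ and $j$ if necessary, the closed vertex is $j$. So $j$ has no neighbor outside $Q$, and
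\begin{equation}\label{eq:e4}
a_{kl}+a_{ik}+a_{il}=0,\qquad a_{ij}+a_{jk}+a_{jl}=0.
\end{equation}
Together with \eqref{eq:e1} and \eqref{eq:e2} this gives $a_{ik}=a_{jl}$, and $a_{ix}=-a_{kx}$ for $x\notin Q$.

It now suffices to show that one of $i$ and $k$ has no neighbor outside $Q$ and has weights adding up to zero. Indeed, no edge then leaves $Q$, and the additional relation, together with \eqref{eq:e1} and \eqref{eq:e4}, gives \eqref{eq:cr}.

If $a_{ik}=a_{jl}\neq0$, replace the two edges of $M$ in $Q$ by $\{i,k\}$ and $\{j,l\}$. A closed vertex for $\{j,l\}$ is $i$ or $k$, and we are done.

\emph{Step 3.} Assume $a_{ik}=a_{jl}=0$. Then $a_{il}=-a_{kl}\neq0$. Let $X$ now be the space obtained by regarding both $i$ and $k$ as punctures. By \eqref{eq:freeze} we have $\dep(X)\leq m$. Apply Proposition \ref{prop:rec} to $j$ and $v=i$.

In $X_j$, each of the $2m-1$ edges of $M$ other than $\{i,j\}$ has a moving endpoint. Keep one such endpoint on each edge and freeze all the other points. We obtain a marked space with $J_1=\emptyset$, so $\dep(X_j)\geq m$. Hence the minimum in \eqref{eq:rec} is attained at some $B\ni j$ with $\sigma_i(B)=0$.

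By Lemma \ref{lem:two} the inequalities \eqref{eq:count} hold again. Thus $B=\{j,w\}$ for some $w\in R\cup\{l\}$, and all the weights at $i$ in $X_{B,i}$ are zero. If $w\in R$, the new weight between $l$ and $i$ is $a_{il}+a_{jl}+a_{wl}=a_{il}\neq0$, a contradiction. So $w=l$. Then $\sigma_i(B)=0$ reads $a_{ij}+a_{il}=0$. For $x\notin Q$ the new weight between $x$ and $i$ equals $a_{ix}$, which is therefore zero. So $i$ has the property required in Step 2.
\end{proof}

The last ingredient is the behavior of $\Sigma^m$ under forgetting strands.

\begin{lemma}\label{lem:forget}
Let $S\subset V$, let $\pi_S\colon P_V\to P_S$ be the forgetful map and let $\chi\colon P_S\to\RR$ be non-zero. Then $[\chi]\in\Sigma^m(P_S)$ if and only if $[\chi\circ\pi_S]\in\Sigma^m(P_V)$.
\end{lemma}

\begin{proof}
We may assume that $V\setminus S$ is a single point. Take a homotopy equivalence $(b_i)_{i\in S}\colon Z\to C_S$ with $Z$ a finite complex. For small $\varepsilon>0$, the compact space
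\begin{equation}
E=\{(x,z)\in Z\times\CC\mid |z|\leq1/\varepsilon,\ |z-b_i(x)|\geq\varepsilon\ \ (i\in S)\}
\end{equation}
is homotopy equivalent to $C_V$. It is a bundle over $Z$ whose fiber is a disc with holes. The induced bundle between the universal covers has contractible fibers. Pulling back the function $h$ of Definition \ref{def:sigma}, we obtain weak equivalences between all the corresponding sets $\{h\geq t\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sigma} and \ref{thm:jump}]
In both theorems, (1) follows from Theorem \ref{thm:bound} and Proposition \ref{prop:depth}. In (2), the ``if'' part is Example \ref{ex:split}. Conversely, the depth is at most $m$ by Proposition \ref{prop:depth}, so Theorem \ref{thm:equal} applies. Finally, a character with support in $S$ is pulled back from $P_S$. So Theorem \ref{thm:sigma} (3) follows from (1) and Lemma \ref{lem:forget}.
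\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:helly}]
The group $\pi_S(N)$ contains $[P_S,P_S]$, and a character $\chi$ of $P_S$ vanishes on it if and only if $\chi\circ\pi_S$ vanishes on $N$. So the first assertion follows from Theorems \ref{thm:BR} and \ref{thm:sigma} (3).

For the second, let $N$ be the kernel of an $m$-split character $P_n\to\ZZ$. It is not of type $F_m$. If $|S|=4m-1$, no non-zero multiple of this character is pulled back from $P_S$. Hence $\pi_S(N)$ has finite index in $P_S$, and is of type $F_m$.
\end{proof}

All the jump loci in degree $m$, with their multiplicities, can now be read off from the groups with at most $4m$ strands.

\begin{corollary}
Let $\xi\colon P_n\to\KK^*$ have support $S$. If $|S|>4m$, then $H^m(P_n;\KK_\xi)=0$. Otherwise its dimension is the coefficient of $t^m$ in
\begin{equation}
\Bigl(\sum_{i}\dim H^i(P_S;\KK_\xi)\,t^i\Bigr)\prod_{j=|S|}^{n-1}(1+jt).
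\end{equation}
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:jump} (1). For the second, add the strands outside $S$ one at a time and apply the Leray--Hirsch theorem. At each step the local system comes from the base, and the classes $\omega_{ij}$ involving the new point restrict to a basis of $H^1$ of the fiber.
\end{proof}

\section{Characters supported on stars}\label{sec:5}

When the graph is a star, Proposition \ref{prop:rec} gives the exact answer in all degrees. Fix a strand $v$, a non-empty set $J$ of other strands, and a character
\begin{equation}
\chi=\sum_{j\in J}c_j\,\omega_{jv}\qquad(c_j\in\RR\setminus\{0\})
\end{equation}
of $P_n$. For $I\subset J$, let $\nu(I)$ be the largest number of pairwise disjoint non-empty subsets $B\subset I$ with $\sum_{j\in B}c_j=0$.

\begin{theorem}\label{thm:star}
Let $m\geq1$. If $\sum_{j\in J}c_j\neq0$, then $[\chi]\in\Sigma^m(P_n)$. If $\sum_{j\in J}c_j=0$, then
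\begin{equation}
[\chi]\in\Sigma^m(P_n)\iff m<|J|-\nu(J).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is well known. It follows from Lemma \ref{lem:glue} (4) and Proposition \ref{prop:depth}, because $C_n\cong\Aff\times(C_n/\Aff)$ and $\chi$ takes the value $\sum c_j$ on $\Aff\simeq S^1$.

Assume $\sum c_j=0$. We claim that $\dep(X)\geq|I|-\nu(I)$ for every weighted configuration space $X$ whose set of moving points is $I\subset J$ and whose only non-zero weights are $a_{jv}=c_j$ $(j\in I)$. This is trivial for $I=\emptyset$. Freezing and absorption into $v$ preserve this class of spaces. So by induction on $|I|$ the first number in \eqref{eq:rec} is at least $|I|-\nu(I\setminus\{j\})\geq|I|-\nu(I)$. If $\sigma_v(B)=\sum_{j\in B}c_j=0$, then $\nu(I)\geq\nu(I\setminus B)+1$, and therefore
\begin{equation}
|B|-1+\dep(X_{B,v})\geq|I|-1-\nu(I\setminus B)\geq|I|-\nu(I).
\end{equation}
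This proves the claim. Taking $I=J$ and using Lemma \ref{lem:glue} (3) and Proposition \ref{prop:depth}, we get $[\chi]\in\Sigma^m(P_n)$ for $m<|J|-\nu(J)$.

Conversely, let $B_1,\ldots,B_\nu$ be disjoint non-empty subsets with sum zero, where $\nu=\nu(J)$. Their complement also has sum zero, so it is empty. Set
\begin{equation}
Z_t=C_{B_t\cup\{v\}}/\Aff\qquad(1\leq t\leq\nu).
\end{equation}
This is the configuration space of $|B_t|-1$ points in $\CC\setminus\{0,1\}$. It is an iterated bundle of planes with at least two punctures. So it is homotopy equivalent to a finite complex of dimension $|B_t|-1$, and its Euler characteristic is non-zero.

Since the weights in each $B_t$ add up to zero, $\chi$ is pulled back by the natural map $C_n\to Z_1\times\cdots\times Z_\nu$. This map has a right homotopy inverse. Over a compact model of each $Z_t$, represent its points by configurations with $z_v=0$ and with one point of $B_t$ at $1$. Multiply the $t$-th configuration by $T^t$ for a large constant $T$, and put the remaining strands farther away. Lemma \ref{lem:obstruction} now shows that $[\chi]\notin\Sigma^m(P_n)$ for $m\geq\sum_t(|B_t|-1)=|J|-\nu(J)$.
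\end{proof}

\begin{remark}
For a star we have $\rho(\chi)=|J|$. If the $c_j$ come in opposite pairs, then $\nu(J)=|J|/2$, so the first inequality of Theorem \ref{thm:bound} is also sharp for stars with an even number of edges. If $|J|\geq3$ and $\sum c_j=0$, then $[\chi]\notin\Sigma^{|J|-2}(P_n)$ exactly when some proper non-empty subset of the $c_j$ has sum zero. Thus a description of $\Sigma^m(P_n)$ for all $m$ and $n$ simultaneously must contain the subset sum problem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asi} D. Asimov, Round handles and non-singular Morse--Smale flows, Ann. of Math. 102 (1975), 41--54.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, A geometric invariant of discrete groups, Invent. Math. 90 (1987), 451--477.

\bibitem{BR} R. Bieri and B. Renz, Valuations on free resolutions and higher geometric invariants of groups, Comment. Math. Helv. 63 (1988), 464--497.

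\bibitem{BFMWZ} K.-U. Bux, M. G. Fluch, M. Marschler, S. Witzel and M. C. B. Zaremsky, The braided Thompson's groups are of type $F_\infty$, J. Reine Angew. Math. 718 (2016), 59--101.

\bibitem{CDO} D. C. Cohen, A. Dimca and P. Orlik, Nonresonance conditions for arrangements, Ann. Inst. Fourier 53 (2003), 1883--1896.

\bibitem{CS} D. C. Cohen and A. I. Suciu, Characteristic varieties of arrangements, Math. Proc. Cambridge Philos. Soc. 127 (1999), 33--53.

\bibitem{Die} R. Diestel, Graph Theory, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, Math. Scand. 10 (1962), 111--118.

\bibitem{FoxN} R. Fox and L. Neuwirth, The braid groups, Math. Scand. 10 (1962), 119--126.

\bibitem{KMM} N. Koban, J. McCammond and J. Meier, The BNS-invariant for the pure braid groups, Groups Geom. Dyn. 9 (2015), 665--682.

\bibitem{Renz} B. Renz, Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen, Dissertation, Frankfurt am Main, 1988.

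\bibitem{Set} S. Settepanella, A stability-like theorem for cohomology of pure braid groups of the series A, B and D, Topology Appl. 139 (2004), 37--47.

\bibitem{Zar} M. C. B. Zaremsky, Separation in the BNSR-invariants of the pure braid groups, Publ. Mat. 61 (2017), 337--362.

\end{thebibliography}

\end{document}
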